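\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\dirfix}{\textsf{DirFix}}
\newcommand{\ufix}{\textsf{UFix}}
\newcommand{\fix}{\textsf{Fix}}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\EXP}{\textsf{EXP}}
\newcommand{\TEXP}{\textsf{2EXP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\ins}[1]{\mathsf{#1}}

\title{The Exact Complexity of Fixed Window Mean-Payoff Games\\
with Partial Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fixed window mean-payoff objective requires deficits along a play to be made
up within $\ell$ steps. Hunter, P\'erez and Raskin showed that three such
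objectives are decidable in games with partial observation. Their complexity
bounds are tight only for polynomial $\ell$ and, for the two prefix-independent
objectives, only for unary weights. We remove both restrictions. However the
weights are encoded, all three problems are \EXP-complete when $\ell$ is given in
unary and \TEXP-complete when it is given in binary. The lower bounds hold with
weights in $\{-1,0,1\}$ and at most two states per observation, and they fail
with one state per observation. For blind games the problems are
\PSPACE-complete and \EXPSPACE-complete, respectively.
\end{abstract}

\section{Introduction}

In a \emph{mean-payoff game}~\cite{em79} two players, Eve and Adam, build an
infinite path in a weighted graph, and Eve tries to keep its long-run average
weight above a threshold. Eve usually stands for a controller, and a controller
rarely sees the whole state of the system it acts on. Once her view is reduced to
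an \emph{observation} of the current state, deciding whether she wins becomes
undecidable~\cite{ddgrt10}.

The \emph{window mean-payoff objectives} of Chatterjee, Doyen, Randour and
Raskin~\cite{cdrr15} replace the limit by a deadline: from each position, the
average must reach the threshold within $\ell$ steps. With perfect information,
these games are solved in time polynomial in $\ell$ and in the size of the arena.
Window objectives have since been studied in other fully observable models, such
as Markov decision processes~\cite{bdor20} and stochastic games~\cite{dgg23}.

Hunter, P\'erez and Raskin~\cite{hpr15} discovered that fixed windows restore
decidability under partial observation. They consider a direct objective \dirfix\
and two prefix-independent ones, \ufix\ and \fix, and assume throughout that
$\ell$ is polynomially bounded. They prove that \dirfix\ games are \EXP-complete.
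For \ufix\ and \fix\ their algorithms are exponential in the largest weight, so
they obtain \EXP-completeness only for unary weights. If the weights of a \ufix\
or \fix\ game are written in binary, or if $\ell$ is written in binary for any of
the three objectives, their constructions take doubly exponential time while
their lower bound is \EXP. To our knowledge these gaps have remained open.

In this paper we close all of these gaps. Large weights turn out to cost
nothing, whereas a succinct window size costs a full exponential. We call the
largest number of states in an observation the \emph{width} of the arena. Our
contributions, summarized in Table~\ref{tab:results}, are the following.
\begin{itemize}
\item First, we show that with $\ell$ in binary all three problems are
  \TEXP-hard, even for width two, two actions and weights in $\{-1,0,1\}$
  (Theorem~\ref{thm:hard}). With $\ell$ in unary, such arenas already give
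  \EXP-hardness. For width one the problems lie in \EXP\ and \PTIME,
  respectively~\cite{cdrr15}, so by the time hierarchy theorem the width cannot
  be lowered. This contrasts with visible parity objectives, for which bounded
  width keeps the subset construction polynomial (see~\cite{pr17}).
\item Second, we solve all three games in time
  \[
    (2k)^{O(k)}\cdot m^{O(\ell)}\cdot |G|^{O(1)},
  \]
  where $k$ is the width, $m-1$ is the number of action--observation pairs, and
  $|G|$ is the size of the arena with weights in binary
  (Theorems~\ref{thm:dirfix}, \ref{thm:fix} and~\ref{thm:ufix}). In particular,
  for polynomial $\ell$, \ufix\ and \fix\ games with binary weights are in \EXP.
\item Finally, we obtain matching bounds for blind arenas
  (Theorem~\ref{thm:blind}) and for memory. Eve never needs more than
  $(2k)^{O(k)}m^{O(\ell)}$ memory states, and she may need $m^{\Omega(\ell)}$.
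  Doubly exponential memory can be necessary even for width two and weights in
  $\{-1,0,1\}$ (Theorem~\ref{thm:memory}).
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
arenas & $\ell$ in unary & $\ell$ in binary\\
\hline
arbitrary & \EXP-complete & \TEXP-complete\\
width two & \EXP-complete & \TEXP-complete\\
blind & \PSPACE-complete & \EXPSPACE-complete\\
width one~\cite{cdrr15} & in \PTIME & in \EXP
\end{tabular}
\caption{Complexity of each of \dirfix, \ufix\ and \fix. Upper bounds allow
binary weights, and lower bounds use only the weights $-1,0,1$. For arbitrary
arenas, the following come from~\cite{hpr15}: \EXP-hardness, \EXP\ membership for
\dirfix\ and for unary weights, and (implicitly) \TEXP\ membership.}
\label{tab:results}
\end{table}

Several ingredients are borrowed. Our algorithms compose the arena with a
deterministic observer, as in~\cite{cd10,hpr15}. The observer reads summaries of
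blocks of the play, in the spirit of B\"uchi's transition
profiles~\cite{buchi62}. The idea of moving an exponential cost from the states
of an automaton into its alphabet is used for \ufix\ in~\cite{hpr15}, and our
Lemma~\ref{lem:rising} is a version of their lemma on merging paths. Our lower
bounds compare letters at an exponential distance, like that of Meyer and
Stockmeyer~\cite{ms72}. Forcing a player to transfer value between hidden
counters is familiar from one-counter nets and energy
games~\cite{ht14,perez17}. What is new is that the open windows at a
\emph{single} state can store a queue of exponential length, and that one more
state suffices to operate this queue exactly.

\section{Preliminaries}

\paragraph*{Weighted game arenas.}
We use the model of~\cite{hpr15}. A \emph{weighted game arena} (WGA)
$G=\langle Q,q_I,\Sigma,\Delta,w,\Obs\rangle$ has finite sets $Q$ of states and
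$\Sigma$ of actions, an initial state $q_I$, transitions
$\Delta\subseteq Q\times\Sigma\times Q$, weights $w:\Delta\to\mathbb Z$, and a
partition $\Obs$ of $Q$ into observations. The relation $\Delta$ is \emph{total}:
each state has a successor under each action. The arena is \emph{blind} if
$\Obs=\{Q\}$. Throughout, $k=\max_{o\in\Obs}|o|$ is the width and
$m=|\Sigma|\,|\Obs|+1$.

\paragraph*{Abstract and concrete paths.}
A \emph{concrete path} is a finite or infinite sequence
$\pi=q_0\sigma_0q_1\sigma_1\dots$ with $(q_i,\sigma_i,q_{i+1})\in\Delta$ for all
$i$. Replacing each state by its observation gives an \emph{abstract path}, and
we say that $\pi$ \emph{follows} this abstract path. We write $\pi[i..j]$ for the
part of a path between positions $i$ and $j$, and $w(\pi[i..j])$ for the sum of
its $j-i$ weights.

\paragraph*{Plays and strategies.}
A \emph{play} is an infinite abstract path $\psi$ followed by some concrete path
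from $q_I$. Such concrete paths are the \emph{concretizations} of $\psi$, and
$\gamma(\psi)$ is the set of them. The same terms apply to finite prefixes. The
\emph{belief} after a prefix is the set of last states of its concretizations. By
K\"onig's lemma, an infinite sequence is a play as soon as all its prefixes have
non-empty beliefs. Thus Eve knows the initial state. In~\cite{hpr15} this is
expressed by making $\{q_I\}$ an observation. Our non-blind arenas do so too, and
in our blind ones $q_I$ is never re-entered, so the difference is immaterial.

A \emph{strategy} for Eve maps play prefixes to actions. A play, or a concrete
path from $q_I$, is \emph{consistent} with it if each of its actions is the
prescribed one. A strategy has \emph{memory} $\mu$ if it is computed by a machine
with $\mu$ states whose output and next state depend on its current state and the
current observation.

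\paragraph*{Objectives.}
An \emph{objective} is a set of plays. A strategy is \emph{winning} if all plays
consistent with it lie in the objective, and Eve \emph{wins} if she has such a
strategy.

\section{Window Mean-payoff Objectives}

Let $\ell\ge1$ be the window size. As usual, an affine change of the weights lets
us take the threshold to be $0$. A concrete path $\pi$ has a \emph{bad window} at
position $i$ if
\[
  w(\pi[i..i+j])<0\qquad\text{for all }1\le j\le\ell .
\]
The fixed window objectives of~\cite{hpr15} are
\begin{align*}
\dirfix(\ell)&=\{\psi\mid \text{no $\pi\in\gamma(\psi)$ has a bad window}\},\\
\ufix(\ell)&=\{\psi\mid \text{for some $i$, no $\pi\in\gamma(\psi)$ has a bad
  window at a position $\ge i$}\},\\
\fix(\ell)&=\{\psi\mid \text{every $\pi\in\gamma(\psi)$ has finitely many bad
  windows}\}.
\end{align*}
The decision problems take $G$ and $\ell$ as input and ask whether Eve wins. By
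totality, a finite concrete path consistent with a strategy extends to an
infinite one. Hence a strategy is winning for $\dirfix(\ell)$ if and only if no
\emph{finite} concrete path consistent with it contains a bad window.

\subsection{Relations among objectives}

Clearly $\dirfix(\ell)\subseteq\ufix(\ell)\subseteq\fix(\ell)$. The next lemma
carries lower bounds from the first objective to the other two. Call a WGA
\emph{thin} if it has width at most two, $\Sigma=\{0,1\}$, weights in
$\{-1,0,1\}$, and $\{q_I\}\in\Obs$.

\begin{lemma}\label{lem:restart}
Every thin WGA $G$ can be extended by three states to a thin WGA $G'$ such that,
for all $\ell$:
\begin{enumerate}
\item if Eve wins $\dirfix(\ell)$ in $G$, then she wins $\ufix(\ell)$ in $G'$;
\item if she wins $\fix(\ell)$ in $G'$, then she wins $\dirfix(\ell)$ in $G$, and
  with no more memory.
\end{enumerate}
\end{lemma}

\begin{proof}
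Add states $c,p,z$ and observations $\{c,p\}$ and $\{z\}$. Under both actions,
every state of $G$ gets transitions to $c$ and to $p$, and $z$ gets a self-loop.
Under action $0$, both $c$ and $p$ have self-loops. Under action $1$, $c$ leads
to $q_I$ (a \emph{restart}) and $p$ leads to $z$. The self-loop on $p$ has weight
$-1$, and all other new transitions have weight $+1$.

(1) Let $\lambda$ be winning in $G$. In $G'$, Eve plays $\lambda$ afresh after
each restart, and plays $0^\ell1$ whenever the play enters $\{c,p\}$. If the play
reaches $\{z\}$, all later weights are $+1$ and she wins. Otherwise no
concretization visits $p$, so a bad window would have to start with a transition
of $G$. Let $\chi$ be the maximal stretch inside $G$ that contains this
transition. It is consistent with $\lambda$. If $\chi$ is infinite, the window is
not bad. If $\chi$ is finite, the window is not bad in an infinite extension of
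$\chi$ in $G$ consistent with $\lambda$. In $G'$ the stretch $\chi$ is followed by
more than $\ell$ transitions of the maximal weight $+1$, so the window is not bad
there either.

(2) Let $\lambda'$ be a strategy in $G'$. At the beginning, and after each
restart, the continuation of $\lambda'$ defines a strategy in $G$ with no more
memory. Suppose that none of these is winning for $\dirfix(\ell)$. Then Adam can
follow a finite path in $G$ that contains a bad window, and next move to
$\{c,p\}$. If $\lambda'$ now plays $0$ forever, the path that stays in $p$ has
infinitely many bad windows. Otherwise he goes through $c$ to $q_I$ and repeats.
In both cases some concrete path consistent with $\lambda'$ has infinitely many
bad windows.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:hard}
For each of $\dirfix(\ell)$, $\ufix(\ell)$ and $\fix(\ell)$, deciding whether Eve
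wins in a thin WGA is \EXP-hard if $\ell$ is given in unary and \TEXP-hard if
$\ell$ is given in binary.
\end{theorem}

By Lemma~\ref{lem:restart} it is enough to treat \dirfix. We reduce from the
following games.

\paragraph*{Lag games.}
A \emph{lag game} $H$ has a finite set $V$ of vertices, an initial vertex $v_0$,
non-empty sets $E(v,a)\subseteq V$ for $v\in V$ and $a\in\{0,1\}$, and a
\emph{lag} $N=2^n$ with $n\ge1$. Some vertices are \emph{marked} and some are
\emph{checked}. In round $t$, Eve picks a bit $a$ and Adam picks
$v_{t+1}\in E(v_t,a)$. Both players see everything. We call round $t$ marked or
checked if $v_t$ is. A \emph{conflict} is a marked round $t$ such that round
$t+N$ is checked, and Eve wins if there is no conflict. The next lemma is a
routine simulation of alternating machines, given in Appendix~\ref{app:lag}.

\begin{lemma}\label{lem:lag}
Deciding whether Eve wins a lag game is \EXP-hard if $N$ is given in unary and
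\TEXP-hard if $N$ is given in binary.
\end{lemma}

\paragraph*{Debts.}
Consider a concrete path with weights $x_0,x_1,\dots\in\{-1,0,1\}$. Its
\emph{debt} at position $t$ is defined by $d_0=0$ and
$d_{t+1}=\max(0,d_t-x_t)$. Its \emph{age} at $t$ is $t-i$, where $i\le t$ is the
last position with $d_i=0$. Its \emph{span} is the sum of its debt and its age.
For a finite path, these terms refer to the last position. A finite path is
\emph{doomed} if its span exceeds $\ell$. We shall use the following immediate
facts.
\begin{itemize}
\item The debt is at most the age, so a path with debt above $\ell/2$ is doomed.
\item A transition of weight $+1$ never increases the span.
\item While the debt stays positive the span does not decrease, and each
  transition of weight $0$ increases it by one.
\end{itemize}

\begin{lemma}\label{lem:doom}
Every infinite extension of a doomed path $\chi$ has a bad window at the last
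position where $\chi$ has debt $0$. A path with no doomed prefix has no bad
window.
\end{lemma}

\begin{proof}
Let $\chi$ have length $t$, let $i$ be that position, and let $\pi$ extend
$\chi$. The debt falls by at most one per step, so it is positive from position
$i+1$ to position $t+d_t-1\ge i+\ell$. Therefore
$w(\pi[i..i+j])=-d_{i+j}<0$ for $1\le j\le\ell$. Conversely, if $\pi$ has a bad
window at $i$, then $d_{i+j}\ge-w(\pi[i..i+j])>0$ for $1\le j\le\ell$. So the
span at $i+\ell$ is at least $\ell+1$.
\end{proof}

Thus a strategy is winning for $\dirfix(\ell)$ exactly when no path consistent
with it is doomed.

\paragraph*{Two-track programs.}
We describe thin arenas by programs. Each location of a program gives one
observation with two states, one on \emph{track} $A$ and one on track $B$. Eve
therefore sees the location but not the track. The state $q_I$ leads, with weight
$0$, to both states of the first location. There are three kinds of instructions.
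\begin{itemize}
\item $\ins{step}(x\,;y)$ is one transition, of weight $x$ on $A$ and $y$ on $B$.
\item $\ins{loop}(x_1,x_2\,;y_1,y_2)$ has two locations. An \emph{iteration}
  consists of two transitions, of weights $x_1,x_2$ on $A$ and $y_1,y_2$ on $B$.
  At the second one, Eve plays $0$ to iterate again or $1$ to leave the loop.
\item $\ins{merge}$ is one transition, of weight $+1$ on $A$ and $0$ on $B$. In
  addition, a path may \emph{cross} from $B$ to $A$ with weight $0$.
\end{itemize}
Paths change track only by crossing. Each instruction has a non-empty set of
successors, which for $\ins{merge}$ may depend on Eve's action. Adam selects the
successor by choosing the target of the transition that leaves the instruction,
so his choice takes no extra step. Apart from this and the exits of loops, Eve's
actions have no effect.

After a play prefix, the \emph{level} of a track is the largest debt of a
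concretization that ends on it. A transition of weight $x$ changes a level $D$ to
$\max(0,D-x)$, except that $\ins{merge}$ changes the pair of levels $(D_A,D_B)$
to $(\max(D_A-1,D_B),D_B)$.

We name some instructions. Each of
\[
\ins{drain}=\ins{step}(+1\,;+1),\qquad
\ins{stall}_A=\ins{step}(0\,;+1),\qquad
\ins{stall}_B=\ins{step}(+1\,;0)
\]
is its own only successor. Entering $\ins{stall}_X$ while $X$ has positive level
eventually dooms a path. Next, let
\[
\ins{double}_A=\ins{loop}(+1,0\,;-1,-1),\qquad
\ins{double}_B=\ins{loop}(-1,-1\,;+1,0).
\]
Every copy of $\ins{double}_X$ has $\ins{stall}_X$ as an additional successor. A
\emph{ladder of height $h$ from $X$} is a sequence of $h$ doubling instructions
that starts with $\ins{double}_X$ and alternates between the two tracks.

\paragraph*{The arena.}
Given a lag game $H$, put
\[
  \ell=4N^2+3N+1 .
\]
The program $G_H$ begins with three steps of weight $-1$ on one track and $0$ on
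the other, followed by a ladder of height $n$ from the former track. This track
is chosen so that the ladder ends with $\ins{double}_B$. The program then enters
$\ins{descent}_{v_0}$. For each $v\in V$ it has the instructions below.
\begin{center}
\begin{tabular}{l|l|l}
name & instruction & successors\\
\hline
$\ins{descent}_v$ & $\ins{loop}(+1,+1\,;-1,0)$ if $v$ is marked
  & $\ins{merge}_v$, $\ins{long}$, $\ins{short}$,\\
 & $\ins{loop}(+1,+1\,;0,-1)$ otherwise
  & and $\ins{probe}$ if $v$ is checked\\
$\ins{merge}_v$ & $\ins{merge}$
  & $\ins{ascent}_{v'}$ for $v'\in E(v,a)$, where $a$ is Eve's action\\
$\ins{ascent}_v$ & $\ins{double}_B$ & $\ins{descent}_v$, $\ins{stall}_B$
\end{tabular}
\end{center}
The three \emph{challenges} are the following sequences of instructions.
\begin{itemize}
\item $\ins{long}$: first $\ins{loop}(+1,+1\,;0,0)$, then a ladder of height
  $n+1$ from $B$, then $\ins{drain}$.
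\item $\ins{short}$: first $\ins{loop}(+1,+1\,;-1,-1)$, which has $\ins{stall}_A$
  as an additional successor, then $\ins{step}(+1\,;-1)$, then a ladder of height
  $n$ from $B$, then $\ins{drain}$.
\item $\ins{probe}$: first $\ins{step}(0\,;+1)$, then $\ins{drain}$.
\end{itemize}
The arena is thin and has $O(|V|+n)$ states.

\emph{Round} $t$ of $G_H$ consists of $\ins{descent}_{v_t}$, $\ins{merge}_{v_t}$
and $\ins{ascent}_{v_{t+1}}$. Its \emph{low point} is the end of the descent. The
round is \emph{exact} if both loops make $N$ iterations, in which case it has
$4N+1$ transitions. The idea is that track $A$ holds a queue. Each exact round
inserts a path with debt $N$ and lowers all earlier debts by one, and the age of
the inserted path records whether the round was marked. The challenges
$\ins{long}$ and $\ins{short}$ keep the rounds exact, and $\ins{probe}$ inspects
the front of the queue.

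\begin{lemma}\label{lem:queue}
In a sequence of exact rounds, consider a path that is on $B$ with debt $0$ at
the beginning of some round. From then on its span is at most $\ell$, and its debt
at each low point is at most $N$. If it is on $A$ at the low point of round $t'$,
then one further transition of weight $0$ dooms it if and only if it crossed in
round $t'-N$ and that round is marked.
\end{lemma}

\begin{proof}
Let $\varepsilon_t=1$ if round $t$ is marked and $\varepsilon_t=0$ otherwise. As
long as the path stays on $B$, it has debt $N$ and age $2N-1+\varepsilon_t$ at
the low point of round $t$, and debt $0$ at the end of the round. Its span is at
most $4N$.

Suppose it crosses in round $t$. On $A$, an ascent adds $2N$ to the debt, a
descent removes $2N$, and a merge removes $1$. So for $1\le j\le N$, at the low
point of round $t+j$ the path has debt $N-j+1$ and age
$2N-1+\varepsilon_t+j(4N+1)$, and its debt has been positive since it crossed.
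Its span there is
\[
  4Nj+3N+\varepsilon_t .
\]
This is at most $\ell$, with equality exactly when $j=N$ and $\varepsilon_t=1$.
Since the span does not decrease while the debt is positive, the bound also holds
between low points. The merge of round $t+N$ brings the debt to $0$. Afterwards
the debt is $0$ at every low point and the span is at most $4N$.
\end{proof}

\begin{lemma}\label{lem:exact}
If Eve follows a winning strategy for $\dirfix(\ell)$ in $G_H$ and Adam never
selects a challenge or a stall, then the play consists of infinitely many rounds,
all exact.
\end{lemma}

\begin{proof}
Eve cannot stay in a loop forever. In the first loop of $\ins{long}$, track $B$
has positive level and weight $0$, and in every other loop some level would grow
without bound.

Suppose she enters $\ins{double}_X$ with $X$ at level $x$. Because of
$\ins{stall}_X$ she must bring $X$ to level $0$. This takes at least $x$
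iterations and adds at least $2x$ to the other level. Hence a ladder of height
$h$, entered from a track at level $x$, produces a level of at least $2^hx$. In
particular, round $0$ begins with levels $(D,0)$ where $D\ge3N$.

Take any round that begins with such levels, and let its descent have $x$
iterations. The levels at the low point are $(\max(0,D-2x),x)$. If $x>N$, then
$\ins{long}$ produces a level of at least $2N(N+1)$. This exceeds $\ell/2$
because $N\ge2$. So $x\le N$, and $A$ has level $D-2x>0$.

If $D-x>2N$, Adam selects $\ins{short}$. Because of $\ins{stall}_A$, Eve must
bring $A$ to level $0$ in its first loop, which raises $B$ to at least
$x+(D-2x)\ge2N+1$. The step and the ladder then produce a level of at least
$N(2N+2)>\ell/2$. So $D-x\le2N$.

Together with $x\le N$ and $D\ge3N$, this gives $x=N$ and $D=3N$. After the merge
the levels are $(N,N)$. The ascent has $y\ge N$ iterations, and the next round
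begins with levels $(N+2y,0)$, where $N+2y\ge3N$. The same argument applies to
that round and gives $N+2y=3N$, that is, $y=N$.
\end{proof}

\begin{proposition}\label{pro:reduction}
Eve wins $\dirfix(\ell)$ in $G_H$ if and only if she wins $H$.
\end{proposition}

\begin{proof}
($\Rightarrow$) Fix a winning strategy in $G_H$. By Lemma~\ref{lem:exact}, its
actions at the merges define a strategy in $H$. Suppose that this strategy allows
a conflict between rounds $t$ and $t+N$. Then Adam can select $\ins{probe}$ in
round $t+N$. By Lemma~\ref{lem:queue} this dooms the path that crossed in round
$t$, a contradiction.

($\Leftarrow$) Eve makes $N$ iterations in each descent and follows a winning
strategy for $H$ at the merges. She makes $N/2$ iterations in the first loops of
$\ins{long}$ and $\ins{short}$, and she leaves each $\ins{double}_X$ as soon as
$X$ has level $0$. We check that no span exceeds $\ell$.

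\emph{Ladders.} Suppose she enters $\ins{double}_X$ with level $x\ge1$ on $X$,
ages at most $g$ on $X$, and level $0$ on the other track. The loop lasts $2x$
transitions, and the spans on $X$ stay at most $g+2x$. At the end $X$ has level
$0$, and every path on the other track has debt and age $2x$. Consequently, in a
ladder that is entered in this way and ends at level $y$, all spans are at most
\begin{equation}\label{eq:ladder}
  \max(g+2x,\,2y).
\end{equation}
For the initial ladder $(x,g,y)=(3,3,3N)$, so \eqref{eq:ladder} is at most
$\ell$.

\emph{Rounds.} At the beginning of round $0$, track $B$ has level $0$ and the path
on $A$ has debt and age $3N$. A path that had crossed in an unmarked exact round
$-1$ would have debt $3N$ and age $4N$ at this point. So the actual path has the
same future debts as that one, and no larger spans. It follows that all rounds
are exact and that the levels at each low point are $(N,N)$. By
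Lemma~\ref{lem:queue}, no path is doomed during the rounds. Since there is no
conflict, the first step of $\ins{probe}$ dooms no path either.

\emph{The challenges $\ins{long}$ and $\ins{short}$.} Before the ladder, track
$A$ only receives weight $+1$, so its spans do not increase, and it falls to
level $0$. The span on $B$ is largest when the ladder is entered, and it is then
covered by~\eqref{eq:ladder}. We may take $(x,g,y)=(N,3N,2N^2)$ for $\ins{long}$
and $(x,g,y)=(2N+1,3N+1,2N^2+N)$ for $\ins{short}$. In both cases
\eqref{eq:ladder} is at most $\max(7N+3,\,4N^2+2N)\le\ell$.

Finally, $\ins{stall}_X$ is only entered when $X$ has level $0$, so no span
increases there. None increases in $\ins{drain}$ either.
\end{proof}

The number $\ell$ is polynomial in $N$. Theorem~\ref{thm:hard} therefore follows
from Lemma~\ref{lem:lag}, Proposition~\ref{pro:reduction} and
Lemma~\ref{lem:restart}.

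In a blind arena Eve cannot respond to challenges, but the rounds can be kept
exact by hidden monitors instead. This gives the next result, proved in
Appendix~\ref{app:blind}.

\begin{theorem}\label{thm:blind}
For each of the three objectives, deciding whether Eve wins in a blind WGA with
weights in $\{-1,0,1\}$ is \PSPACE-hard if $\ell$ is given in unary and
\EXPSPACE-hard if $\ell$ is given in binary.
\end{theorem}

Queues also force Eve to use large memory (see Appendix~\ref{app:memory}).

\begin{theorem}\label{thm:memory}
The following hold for each of the three objectives.
\begin{enumerate}
\item For $N=2^n\ge4$ and $\ell=4N^2+3N+1$, there is a thin WGA with $O(n)$
  states in which Eve wins, but only with memory at least $2^{N/2-1}$.
\item For $s\ge2$ and $\ell\ge3$, there is a WGA of width three, with $s$ actions,
  $s+2$ observations and weights of absolute value at most $s\ell$, in which Eve
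  wins, but only with memory at least $s^{\ell-2}$.
\end{enumerate}
\end{theorem}

\section{Solving \dirfix\ games}\label{sec:dirfix}

The algorithms of~\cite{hpr15} store the accumulated weights of open windows. We
store the last $2\ell$ actions and observations instead, and consult the weights
only to summarize them. This section sets up the construction for all three
objectives and applies it to \dirfix.

\begin{theorem}\label{thm:dirfix}
Whether Eve wins $\dirfix(\ell)$ can be decided in time
$2^{O(k)}m^{O(\ell)}|G|^{O(1)}$. If she wins, memory $2^{O(k)}m^{O(\ell)}$
suffices. For blind arenas the problem can be decided in space polynomial in
$|G|$ and $\ell$.
\end{theorem}

Let $u$ be a finite abstract path. Write $p\to_u q$ if some concrete path from
$p$ to $q$ follows $u$. Write $p\Rightarrow_u q$ if some such path contains a bad
window, with all $\ell$ of its transitions.

\begin{lemma}\label{lem:summary}
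If $u$ has at most $2\ell$ transitions, then $\to_u$ and $\Rightarrow_u$ can be
computed in time polynomial in $|G|$ and $\ell$.
\end{lemma}

\begin{proof}
The first relation is reachability in a layered graph. For the second, fix a
position $i$ of $u$ that is followed by at least $\ell$ transitions, and a state
$p'$ in the observation at $i$. Let $f_j(q)$ be the least weight of a path from
$p'$ to $q$ that follows $u[i..i+j]$ and whose non-empty prefixes all have
negative weight. Put $f_j(q)=\infty$ if there is none. Then $f_{j+1}(q')$ is the
minimum of $f_j(q)+w(q,\sigma,q')$ over the transitions that agree with $u$ at
this step, provided that this minimum is negative, and is $\infty$ otherwise. All
these numbers have polynomially many bits. Finally, $p\Rightarrow_u q$ holds if
and only if there are $i,p',q'$ such that $f_\ell(q')$ is finite, $p$ reaches $p'$
along the part of $u$ before $i$, and $q'$ reaches $q$ along the part after
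$i+\ell$.
\end{proof}

Cut a play $\psi$ into \emph{blocks} $u_j=\psi[j\ell..(j+1)\ell]$ for $j\ge0$, and
let $o^j$ be its observation at position $j\ell$. The \emph{block graph} of $\psi$
is a layered graph. Layer $j$ has a vertex $(j,q)$ for each $q\in o^j$ and, if
$j\ge1$, a vertex $(j,\bar q)$ for each $q\in o^{j+1}$. The root is $(0,q_I)$. The
edges are
\begin{itemize}
\item $(j,p)\to(j+1,q)$ whenever $p\to_{u_j}q$;
\item $(j,p)\to(j+1,\bar q)$ whenever $p\Rightarrow_{u_ju_{j+1}}q$, and these
  edges are called \emph{red};
\item $(j,\bar q)\to(j+1,q)$.
\end{itemize}

\begin{lemma}\label{lem:graph}
Let $\psi$ be a play.
\begin{enumerate}
\item Every infinite path from the root of its block graph yields a concretization
  of $\psi$ that has, for each red edge of the path leaving a layer $j$, a bad
  window within $[j\ell,(j+2)\ell]$. Likewise, a finite path from the root that
  ends with a red edge yields a concretization of a prefix of $\psi$ that
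  contains a bad window.
\item Suppose that $\pi\in\gamma(\psi)$ has bad windows at the positions of a set
  $I$, any two of which are at least $2\ell$ apart. Then some infinite path from
  the root has a red edge leaving layer $\lfloor i/\ell\rfloor$ for each $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), concatenate concrete paths that witness the edges of the first two kinds.
For (2), the window at $i$ lies within the blocks $u_ju_{j+1}$, where
$j=\lfloor i/\ell\rfloor$, and these pairs of blocks are disjoint for different
$i\in I$. Follow $\pi$ across each such pair by a red edge and an edge of the
third kind, and elsewhere by edges of the first kind.
\end{proof}

Number the states of each observation by $1,\dots,k$. The vertices of every layer
then have names from a fixed set of size $2k$. The edges leaving layer $j$ form a
relation on these names, with some pairs coloured red, which we call \emph{slice}
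$j$. It can be computed from $u_ju_{j+1}$ by Lemma~\ref{lem:summary}.

\begin{lemma}\label{lem:product}
Let $\mathcal A$ be a deterministic parity automaton over slices with at most
$s$ states and $d$ priorities. Suppose that its states are strings of length
polynomial in $k$ and that its transitions and priorities are computable in
polynomial time. Then we can decide in time $(s\,2^{d+k}m^\ell|G|)^{O(1)}$ whether
Eve has a strategy under which $\mathcal A$ accepts the slices of every play. If
she has one, memory $s\,2^km^{O(\ell)}$ suffices. If $G$ is blind, the problem can
be decided in space polynomial in $|G|$ and $\ell$.
\end{lemma}

\begin{proof}
We build a parity game with perfect information. A position records the belief,
the part of the play since the beginning of the previous block, and a state of
$\mathcal A$. Eve picks an action, and Adam picks an observation that keeps the
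belief non-empty. At time $(j+2)\ell$, slice $j$ is computed and fed to
$\mathcal A$, the priority of $\mathcal A$ is emitted, and $u_j$ is discarded. All
other moves emit the least significant priority. The game has $s\,2^km^{O(\ell)}$
positions, and each successor is computable in time polynomial in $|G|$ and
$\ell$.

The position is a function of the play prefix, so the plays and strategies of
this game correspond to those of $G$. Parity games are positionally
determined~\cite{ej91}, which gives the memory bound. A parity game with $x$
positions and fewer than $\log_2x$ priorities can be solved in time polynomial in
$x$~\cite{cjkls17}. Padding the game with $2^{O(d)}$ isolated positions gives the
time bound.

If $G$ is blind, Adam has no choices. Eve then wins if and only if a cycle whose
most significant priority is even can be reached. Such a lasso can be guessed one
position at a time, and Savitch's theorem gives the space bound.
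\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirfix}]
By Lemma~\ref{lem:graph} and the remark on finite paths in Section~3, a strategy
is winning for $\dirfix(\ell)$ if and only if in no play consistent with it a red
edge is reachable from the root. This property is checked by a safety automaton
that stores the reachable names of the current layer. It has $2^{O(k)}$ states,
and Lemma~\ref{lem:product} applies.
\end{proof}

\section{Solving \fix\ games}\label{sec:fix}

The B\"uchi automaton for the complement of \fix\ in~\cite{hpr15} keeps an
accumulated weight in its state, and determinizing it is what makes that
algorithm exponential in the weights. Over slices, $O(k)$ states are enough.

\begin{proposition}\label{pro:fix}
A play is outside $\fix(\ell)$ if and only if some infinite path from the root of
its block graph has infinitely many red edges.
\end{proposition}

\begin{proof}
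An infinite set of positions has an infinite subset whose elements are at least
$2\ell$ apart. Both directions now follow from Lemma~\ref{lem:graph}.
\end{proof}

The property in Proposition~\ref{pro:fix} is recognized by a non-deterministic
B\"uchi automaton with $4k$ states. It guesses the path, and remembers the current
name and whether the last edge was red. Piterman's version~\cite{piterman07} of
Safra's construction~\cite{safra88} turns a B\"uchi automaton with $x$ states into
a deterministic parity automaton with $x^{O(x)}$ states and $O(x)$ priorities,
whatever the alphabet. The states of the latter are trees of size polynomial in
$x$, and each transition is computed in polynomial time from the transition
relation of the letter read. Shifting the priorities by one complements it.

We obtain a deterministic parity automaton $\mathcal A_k$, with $(2k)^{O(k)}$
states and $O(k)$ priorities, which accepts a sequence of slices if and only if
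every infinite path from the root has finitely many red edges.
Lemma~\ref{lem:product} gives the following.

\begin{theorem}\label{thm:fix}
Whether Eve wins $\fix(\ell)$ can be decided in time
$(2k)^{O(k)}m^{O(\ell)}|G|^{O(1)}$. If she wins, memory $(2k)^{O(k)}m^{O(\ell)}$
suffices. For blind arenas the problem can be decided in space polynomial in
$|G|$ and $\ell$.
\end{theorem}

\section{Solving \ufix\ games}

A play can be outside \ufix\ even though each concretization has only finitely
many bad windows. We reduce this case to the previous one by recolouring the block
graph.

For a vertex $v$ reachable from the root, let $h(v)$ be the largest number $j+1$
such that some path from the root to $v$ uses a red edge leaving layer $j$. Put
$h(v)=0$ if there is no such path. The function $h$ does not decrease along edges.
An edge from a reachable vertex $v$ to $v'$ is \emph{rising} if $h(v')>h(v)$.

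\begin{lemma}\label{lem:rising}
A play is outside $\ufix(\ell)$ if and only if some infinite path from the root of
its block graph has infinitely many rising edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph}, the play is outside $\ufix(\ell)$ if and only if there
are red edges in arbitrarily late layers that lie on infinite paths from the root.

($\Leftarrow$) Suppose that $h$ is unbounded along an infinite path $\rho$ from
the root. For each $j$, some path from the root uses a red edge beyond layer $j$
and ends on $\rho$. Continuing along $\rho$ makes this path infinite.

($\Rightarrow$) Suppose that $h$ is eventually constant along every infinite path
from the root. Since such paths contain arbitrarily late red edges, the eventual
values are unbounded. Choose $2k+1$ paths with distinct eventual values. In a
sufficiently late layer they occupy $2k+1$ distinct vertices, which is impossible.
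\end{proof}

The rising edges can be identified by a deterministic transducer over slices. Its
state is the set of reachable names in the current layer $j$, together with the
total preorder that $h$ induces on them. A vertex of layer $j+1$ that is entered
by a red edge from a reachable vertex has the value $j+1$, which exceeds all
values in layer $j$. Every other reachable vertex has the largest value among its
reachable predecessors. So the state and slice $j$ determine both the next state
and the rising edges of the slice. The transducer has at most $(2k+1)^{2k}$
states. We feed its output to $\mathcal A_k$, with the rising edges in place of
the red ones, and apply Lemma~\ref{lem:product} to the composition.

\begin{theorem}\label{thm:ufix}
The time, memory and space bounds of Theorem~\ref{thm:fix} also hold for
$\ufix(\ell)$.
\end{theorem}

The weights enter these algorithms only through the relation $\Rightarrow_u$. The
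same bounds therefore hold when transitions carry vectors of weights and a window
is bad if it is bad in some coordinate. Combining the upper bounds with
Theorems~\ref{thm:hard} and~\ref{thm:blind} completes the classification.

\begin{corollary}
For each of $\dirfix(\ell)$, $\ufix(\ell)$ and $\fix(\ell)$, and with weights in
unary or in binary, deciding whether Eve wins is \EXP-complete for unary $\ell$
and \TEXP-complete for binary $\ell$. The same holds for arenas of width at most
$k$, for every fixed $k\ge2$. For blind arenas the problem is \PSPACE-complete for
unary $\ell$ and \EXPSPACE-complete for binary $\ell$.
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:lag}}\label{app:lag}

\begin{proof}
Alternating polynomial space equals \EXP, and alternating exponential space equals
\TEXP~\cite{cks81}. Fix an alternating machine $M$ with one of these space bounds.
We may assume that each step is determined by a bit $a$ chosen by Eve followed by
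a bit $b$ chosen by Adam, that all computations halt, and that halting
configurations repeat forever. So $M$ accepts an input $x$ if and only if Eve can
avoid the rejecting state.

Let $S$ be the least power of two that exceeds both $|x|$ and the space bound.
Configurations are words of length $S$ over a fixed alphabet $\Gamma$, with the
control state written in the scanned cell. Write a computation $c_0,c_1,\dots$ as
a stream
\[
  s_0s_1s_2\dots\;=\;{\vdash}\,c_0\,{\dashv}\,c_1\,\#\,c_2\,\#\cdots
\]
over $\Lambda=\Gamma\cup\{{\vdash},{\dashv},\#\}$, and put $s_{-1}=\#$. Attach to
the separator before $c_i$ the pair $(a,b)$ that leads from $c_i$ to $c_{i+1}$.
Separators are $S+1$ positions apart, so there is a fixed function $F$ with
\begin{equation}\label{eq:local}
  s_{t+S}=F(s_{t-2},s_{t-1},s_t,a,b)\qquad(t\ge1),
\end{equation}
where $(a,b)$ is attached to the last separator at a position at most $t-1$. We
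let $F$ return $\dashv$ whenever its second argument is $\vdash$, and $\#$
whenever that argument is $\dashv$ or $\#$.

Identify $\Lambda$ with a subset of $\{0,\dots,r-1\}$, where $r\ge4$ is a power of
two, and set $N=2rS$. The rounds of the lag game come in groups of $2r$. In the
first half of group $t$, no round is marked or checked. There Eve spells a letter
$s_t$ in binary and, if it is a separator, she picks $a$ and Adam then picks $b$.
In the second half, round number $i\in\{0,\dots,r-1\}$ is checked if and only if
$i\ne s_t$. It is marked if and only if $t\ge1$ and $i$ is the right-hand side
of~\eqref{eq:local}. Thus there is no conflict exactly when \eqref{eq:local} holds
for all $t\ge1$.

In addition, the play moves to a sink that is both marked and checked if one of
the following occurs:
\begin{itemize}
\item Eve spells an invalid letter, or a letter containing the rejecting state;
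\item $s_0\ne{\vdash}$, or a later letter before the first $\dashv$ deviates from
  the initial configuration padded with infinitely many blanks;
\item she spells $\dashv$ a second time.
\end{itemize}
A vertex stores the position in the group, a constant number of letters and bits,
and the state of an automaton of size $O(|x|)$ for these conditions. So the game
can be built in polynomial time, and $N$ is polynomial or exponential in $|x|$.

If $M$ accepts $x$, Eve wins by spelling the computation. Conversely, suppose that
she avoids conflicts. Then $s_0={\vdash}$, and \eqref{eq:local} gives
$s_{S+1}={\dashv}$. This is the only $\dashv$, so $s_1\dots s_S=c_0$. By
\eqref{eq:local}, the stream is the computation determined by the chosen bits, and
it avoids the rejecting state. Hence $M$ accepts $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:blind}}\label{app:blind}

To handle the prefix-independent objectives we need a source problem without an
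initial condition. Let $\mathcal D$ be a deterministic finite automaton over an
alphabet $\Lambda\times\Lambda$, and let $S\ge2$ be a power of two. A \emph{tower}
is an infinite sequence $y_0,y_1,\dots$ of words in $\Lambda^S$ such that
$\mathcal D$ accepts each pair $(y_i,y_{i+1})$, read letter by letter.

\begin{lemma}\label{lem:tower}
Deciding whether a tower exists is \PSPACE-hard for unary $S$ and \EXPSPACE-hard
for binary $S$.
\end{lemma}

\begin{proof}
Let $M$ be a deterministic machine, and let $x$, $\Gamma$, $S$ and $c_0$ be as in
Appendix~\ref{app:lag}. Extend the local successor rule of $M$ arbitrarily to all
words in $\Gamma^S$. Take $\Lambda=\Gamma\times\{0,\dots,|\Gamma|-1\}$. A word in
$\Lambda^S$ is then a pair $(c,e)$ with $c\in\Gamma^S$ and $0\le e<|\Gamma|^S$,
where $e$ is written with its least significant digit first. Let $\mathcal D$
accept $((c,e),(c',e'))$ in two cases:
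\begin{itemize}
\item $e'=e+1$ and $c'$ is the successor of $c$;
\item $e=|\Gamma|^S-1$, the word $c$ contains the accepting state, and
  $(c',e')=(c_0,0)$.
\end{itemize}
This takes $O(|x|)$ states. The machine halts in fewer than $|\Gamma|^S$ steps. If
it accepts, the sequence that starts from $(c_0,0)$ is a periodic tower.
Conversely, every tower passes through $(c_0,0)$, and later through
$(c,|\Gamma|^S-1)$ where $c$ is the halting configuration of $M$ on $x$. This
configuration must be accepting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Given $\mathcal D$ and $S$, identify $\Lambda$ with a subset of
$\{0,\dots,r-1\}$, where $r$ is a power of two. Put $N=rS=2^n$ and
$\ell=4N^2+3N+1$. We build a blind WGA in which Eve wins $\dirfix(\ell)$ if there
is a tower, and does not win $\fix(\ell)$ otherwise.

\emph{Actions and tracks.} An action consists of a \emph{move}, an optional
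\emph{tile} from $\Lambda\times\Lambda$, and an optional \emph{tick} from
$\{0,\dots,2n+1\}$. A move names one of the constantly many kinds of transitions
in a round of Section~\ref{sec:lower}. It also says whether the round is marked,
whether it is checked, and whether the transition is the last of the round. The
arena has three states $A$, $B$ and $C$. A move acts on $A$ and $B$ as in
Section~\ref{sec:lower}, and $C$ has a self-loop of weight $+1$ under every move.
In addition, the merge of a checked round has a transition from $A$ to $C$ of
weight $0$, and the last move of a round has a transition from $C$ to $B$ of
weight $+1$.

\emph{Legal sequences.} An infinite sequence of actions is \emph{legal} if the
following hold.
\begin{enumerate}
\item Its moves spell a sequence of exact rounds.
\item The first action of the $t$-th group of $r$ rounds ($t\ge0$) carries a tile
  $(e_t,f_t)$. Round number $i\in\{0,\dots,r-1\}$ of this group is marked if and
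  only if $i=f_t$, and is checked if and only if $i\ne e_t$.
\item Each \emph{row}, consisting of the tiles numbered $iS,\dots,iS+S-1$, is
  accepted by $\mathcal D$.
\item The first action of the $\nu$-th loop iteration overall ($\nu\ge1$) carries
  as its tick the largest $j\le2n+1$ such that $2^j$ divides $\nu$. No other
  action carries a tick.
\end{enumerate}
In a legal sequence, conflicts correspond to the indices $t$ with
$f_t\ne e_{t+S}$.

Legality is checked by polynomially many deterministic automata of polynomial
size, the \emph{monitors}, each with a rejecting sink. For $0\le i\le2n$, monitor
$i$ stores one bit, initially $0$. On tick $j$ it requires its bit to be $1$ if
$i<j$ and to be $0$ if $i=j$, and it flips the bit if $i\le j$. By induction,
after $\nu$ correct ticks these bits represent $\nu\bmod2^{2n+1}$, and the only
next tick that all of them allow is the correct one. Given correct ticks, an
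iteration is the last of its loop exactly when its tick is at least $n$. A row
takes $2N^2=2^{2n+1}$ iterations, so an iteration is the last of its row exactly
when its tick is $2n+1$. One more monitor therefore checks all remaining
requirements. It stores the current phase of the round, the last tick, the round
number modulo $r$, the current tile, and a state of $\mathcal D$.

Add the monitors to the arena. Their transitions have weight $0$, except for the
self-loops on their sinks, which have weight $-1$. From $q_I$, every action leads
with weight $0$ to $B$ and to the initial state of each monitor. A strategy is
thus the sequence of actions that Eve plays after this first step.

\emph{If there is a tower,} Eve plays the legal sequence whose rows are the pairs
$(y_i,y_{i+1})$. It has no conflict, and no monitor rejects it. By
Lemma~\ref{lem:queue}, no path is doomed on $A$ or $B$, or by moving from $A$ to
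$C$. A path enters $C$ with debt at most $N$ and then receives weight $+1$
throughout the $2N$ transitions of the ascent. So it has debt $0$ whenever it
returns to $B$, and Lemma~\ref{lem:queue} applies again. Hence Eve wins
$\dirfix(\ell)$.

\emph{If there is no tower,} take any sequence of actions. If it is illegal, a
path in some monitor ends in a loop of weight $-1$. If it is legal, it has
infinitely many conflicts, since otherwise its rows would form a tower from some
point on. Choose conflicts that start in rounds $t_1,t_2,\dots$ with
$t_{i+1}>t_i+N$. Consider the path that, for each $i$, crosses from $B$ to $A$ in
round $t_i$, moves to $C$ in round $t_i+N$, and returns to $B$ at the end of that
round. By Lemmas~\ref{lem:queue} and~\ref{lem:doom}, it has a bad window starting
in each round $t_i$. In both cases the play is outside $\fix(\ell)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:memory}}\label{app:memory}

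\begin{proof}
(1) Consider the lag game in which rounds $2i$ and $2i+1$ carry a bit $a_i$ chosen
by Eve and a bit $b_i$ chosen by Adam. Both bits are chosen on entering round
$2i$, and $a_0=b_0=0$. For $c\in\{0,1\}$, round $2i+c$ is marked if $b_i=c$ and is
checked if $a_i\ne c$. This game $H$ has eight vertices, and there is no conflict
exactly when $a_{i+N/2}=b_i$ for all $i$. So Eve wins $H$, and hence wins
$\dirfix(\ell)$ in $G_H$.

Fix a winning strategy in $G_H$. Let Adam choose $b_1,\dots,b_{N/2-1}$ freely, set
all later bits to $0$, and never select a challenge or a stall. As in the proof of
Proposition~\ref{pro:reduction}, the rounds are exact and free of conflicts. All
$2^{N/2-1}$ choices lead to the same observation at the beginning of round $N$.
They require different later answers from Eve, so they must lead to different
memory states. Lemma~\ref{lem:restart} carries the bound over to \ufix\ and \fix.

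(2) Let $N=\ell-1$ and $\Sigma=\{0,\dots,s-1\}$. For $b\in\Sigma$, put $b^+=b$ and
$b^-=s-1-b$. The observations are $\{q_I\}$, $\{z\}$, and
$\{(b,\circ),(b,+),(b,-)\}$ for $b\in\Sigma$. For each action $a$, all
$b,c\in\Sigma$ and each sign $*\in\{+,-\}$, there are transitions
\begin{itemize}
\item from $q_I$ and from $(b,\circ)$ to $(c,\circ)$ with weight $0$, and to
  $(c,*)$ with weight $c^*-sN$;
\item from $(b,*)$ to $(c,*)$ with weight $s$, and to $z$ with weight $s-a^*$;
\item from $z$ to $q_I$ with weight $sN$.
\end{itemize}
Number the transitions $0,1,\dots$ from the last visit to $q_I$. Let $a_t$ be the
action of transition $t$, and let $b_t$ be the number that it reveals.

Only a transition $t$ that enters a signed state from an unsigned one has negative
weight. If the path moves to $z$ at one of the transitions $t+1,\dots,t+N-1$, the
weight $sN$ makes the sum non-negative in time. Otherwise the first $N$ partial
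sums are negative, and the last of them is $b_t^*-s$. Transition $t+N$ then makes
the sum non-negative unless it goes to $z$ and $a_{t+N}^*>b_t^*$. This inequality
holds for one of the two signs exactly when $a_{t+N}\ne b_t$. Hence Eve wins
$\dirfix(\ell)$ by playing $a_{t+N}=b_t$.

Now take a strategy with fewer than $s^{N-1}=s^{\ell-2}$ memory states, started at
$q_I$ in any memory state. Two different sequences $b_0\dots b_{N-2}$ lead to the
same memory state. If Adam continues both with zeros, Eve gives the same answers
$a_N,a_{N+1},\dots$, so on one of the two sequences $a_{t+N}\ne b_t$ for some $t$.
Adam follows a concrete path with the corresponding bad window, returns through
$z$ to $q_I$, and repeats. The strategy is therefore not winning even for
$\fix(\ell)$.
\end{proof}

\end{document}
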